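\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
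\newcommand{\pd}{\operatorname{pd}}
\newcommand{\injdim}{\operatorname{injdim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\Hyd}{H_{\mathrm{yd}}}
\newcommand{\HH}{\mathcal H}

\title[A smooth coquasitriangular Hopf algebra is AS-regular]{A smooth coquasitriangular Hopf algebra is Artin--Schelter regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a coquasitriangular Hopf algebra over an arbitrary field $k$ whose trivial module has a resolution by finitely generated free modules. We prove that $H$ is Artin--Schelter Gorenstein as soon as $\Ext^i_H(k,H)\neq0$ for one value of $i$. In particular, every homologically smooth coquasitriangular Hopf algebra satisfies Poincar\'e duality, and for noetherian coquasitriangular Hopf algebras the Artin--Schelter part of the Brown--Goodearl question reduces to this nonvanishing. No condition on growth is imposed. The proof rests on a property of all Hopf algebras of type $\FP$ with bijective antipode: the coefficients of the finite-dimensional Yetter--Drinfeld modules act locally finitely on $\Ext^*_H(k,H)$. We also show that in positive characteristic a noetherian enveloping algebra is Artin--Schelter Gorenstein only if its Lie algebra is finite-dimensional.
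\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Brown and Goodearl asked whether noetherian Hopf algebras have finite injective dimension \cite{BG97}. The current form of their question asks whether such algebras are Artin--Schelter (AS) Gorenstein and Auslander--Gorenstein \cite[Question 1.1]{Br26}. The AS-Gorenstein property is the Hopf-algebraic form of Poincar\'e duality. Several of its expected consequences have recently been obtained directly. Sciandra proved that the antipode of a noetherian Hopf algebra is bijective \cite[Theorem 6.1]{Sc26}, and Zhao and Zhou proved GK-homogeneity \cite{ZZ26}.

The positive answers collected in \cite{Br26} depend on knowing the algebra rather well. They use a polynomial identity \cite{WZ03}, a good filtration \cite{LWZ09}, or a description of the prime spectrum, as for quantized function algebras \cite{Ya14}. Poincar\'e duality has also been found in Hopf algebras that are far from noetherian, through explicit resolutions and monoidal equivalences. This is so for the free orthogonal quantum groups \cite{CHT09}, the quantum groups of bilinear forms \cite{Bi13}, and the quantum permutation algebras \cite{BFG17}. It fails for the group algebra of a nonabelian free group, so homological finiteness alone does not explain it.

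The quantum groups just mentioned have braided categories of comodules. We show that this is the reason for the duality. Our main result, Theorem \ref{thm:main}, concerns a Hopf algebra of type $\FP$ that is a finite module over the subalgebra spanned by the coefficients of its finite-dimensional Yetter--Drinfeld modules. It states that either $\Ext^i_H(k,H)=0$ for every $i$, or $H$ is AS-Gorenstein. The hypothesis holds for every coquasitriangular Hopf algebra of type $\FP$. It also holds for enveloping algebras of finite-dimensional Lie algebras and for noetherian Hopf algebras that are finite over their centres. The first alternative cannot occur when the global, injective or finitistic dimension is finite. This gives the statement in the title.

The main step is Theorem \ref{thm:local}. A Yetter--Drinfeld module $V$ has a braiding $V\otimes H\to H\otimes V$, and we compute its effect on cohomology in two ways. In the first computation it is right multiplication by the coefficient matrix of $V$. In the second it is, up to an endomorphism of $V$, a rotation of tensor factors which is natural in \emph{all} modules. Naturality confines the orbit of each cohomology class to a finite-dimensional space independent of $V$. An argument modelled on a theorem of Farrell for groups \cite{Fa75} then gives the duality.

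The last section goes in the opposite direction. It is an old problem whether $U(L)$ can be noetherian for an infinite-dimensional Lie algebra $L$ \cite{AS74}, and Sierra and Walton conjectured that it cannot \cite{SW14}. Theorem \ref{thm:lie} shows that in positive characteristic this conjecture is equivalent to the AS-Gorenstein property of noetherian enveloping algebras.

We do not answer the Brown--Goodearl question in general. Even for a noetherian coquasitriangular Hopf algebra we have not excluded that all the groups $\Ext^i_H(k,H)$ vanish, and we prove nothing about the Auslander condition.

\section{Preliminaries}

We fix notation and collect some standard facts on tensor products of modules. The ground field $k$ is arbitrary, and $H$ is a Hopf algebra over $k$ with bijective antipode $S$. Modules are left modules unless stated otherwise, and $H$ acts diagonally on tensor products. Summation signs are omitted in Sweedler notation. For a module $M$ we write $\underline M$ for the underlying vector space, and
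\[
 \HH^i(M):=\Ext^i_H(k,M),\qquad E^i:=\HH^i(H).
\]
Right multiplication makes $E^i$ a right $H$-module. A module is \emph{locally finite} if it is a sum of finite-dimensional submodules. For general background see \cite{Mo93}.

The antipode identifies left modules with right modules, matching the trivial modules and the regular modules. Thus $H$ has the same injective dimension on both sides, and
\begin{equation}\label{eq:sides}
 \Ext^i_{H^{\op}}(k,H)\cong E^i
\end{equation}
as vector spaces. Each statement below about left modules has a right-hand version, obtained by applying it to $H^{\op,\cop}$.

\begin{definition}
The Hopf algebra $H$ is of \emph{type $\FP$} if $k$ has a resolution by finitely generated free modules. It is \emph{smooth} if $k$ has a finite resolution by finitely generated projective modules. It is \emph{AS-Gorenstein of dimension $d$} if $\injdim H=d<\infty$, $\dim E^d=1$, and $E^i=0$ for $i\neq d$. It is \emph{AS-regular} if it also has finite global dimension.
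\end{definition}

Smooth Hopf algebras and noetherian Hopf algebras are of type $\FP$. For a noetherian Hopf algebra, the standing assumption on $S$ is automatic by the following theorem.

\begin{theorem}[Sciandra {\cite[Theorem 6.1 and Corollary 6.2]{Sc26}}]\label{thm:sciandra}
A Hopf algebra that is noetherian on one side is noetherian on both sides, and its antipode is bijective.
\end{theorem}

For modules $M$ and $N$, the space $\Hom_k(M,N)$ is a module by $(hf)(m)=h_{(1)}f(S(h_{(2)})m)$. In particular, $M^*=\Hom_k(M,k)$ is a module.

\begin{lemma}\label{lem:tensor}
Let $V$ be any module and let $W$ be a finite-dimensional module.
\begin{enumerate}
\item The maps
\begin{align*}
 \alpha_V&:H\otimes\underline V\longrightarrow H\otimes V, & h\otimes v&\longmapsto h_{(1)}\otimes h_{(2)}v,\\
 \beta_V&:\underline V\otimes H\longrightarrow V\otimes H, & v\otimes h&\longmapsto h_{(1)}v\otimes h_{(2)}
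\end{align*}
are isomorphisms from free modules, natural in $V$.
\item If $\pd V\leq d$, then $\injdim\Hom_k(V,N)\leq d$ for every module $N$.
\item The module $\Hom_k(W,H)$ is free of rank $\dim W$. Moreover $\Ext^i_H(W,H)\cong E^i\otimes W^*$ as vector spaces.
\item The functor $W\otimes-$ preserves injective modules, and $\HH^0(W\otimes M)\cong\Hom_H(W^*,M)$ naturally in $W$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The inverses are $h\otimes v\mapsto h_{(1)}\otimes S(h_{(2)})v$ and $v\otimes h\mapsto S^{-1}(h_{(1)})v\otimes h_{(2)}$. It follows that the tensor product of a projective module with any module, in either order, is projective.

(ii). The usual adjunction of vector spaces restricts to
\begin{equation}\label{eq:adjunction}
 \Hom_H(X\otimes V,N)\cong\Hom_H(X,\Hom_k(V,N)).
\end{equation}
If $P$ is projective, then $-\otimes P$ turns every short exact sequence into a split one, by (i). So $\Hom_k(P,N)$ is injective. Now apply $\Hom_k(-,N)$ to a projective resolution of $V$ of length at most $d$.

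(iii). We have $\Hom_k(W,H)\cong H\otimes W^*$, which is free by (i). If $P_\bullet$ is a projective resolution of $k$, then $P_\bullet\otimes W$ is one of $W$. Hence \eqref{eq:adjunction} gives $\Ext^i_H(W,H)\cong\HH^i(H\otimes W^*)\cong E^i\otimes W^*$.

(iv). Identify $W\otimes M$ with $\Hom_k(W^*,M)$. The action becomes $(hf)(\xi)=h_{(2)}f(S^{-1}(h_{(1)})\xi)$. So \eqref{eq:adjunction} for $H^{\cop}$ shows that the exact functor $W^*\otimes-$ is left adjoint to $W\otimes-$. Both assertions follow.
\end{proof}

\begin{definition}
A \emph{Yetter--Drinfeld module} is a module $V$ with a left coaction $v\mapsto v_{(-1)}\otimes v_{(0)}$ such that
\begin{equation}\label{eq:yd}
 (h_{(1)}v)_{(-1)}h_{(2)}\otimes(h_{(1)}v)_{(0)}=h_{(1)}v_{(-1)}\otimes h_{(2)}v_{(0)}.
\end{equation}
Its \emph{coefficient space} $\cf(V)$ is the smallest subspace $C\subseteq H$ such that the coaction has values in $C\otimes V$. We set
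\[
 \Hyd:=\sum_V\cf(V),
\]
where $V$ runs over the finite-dimensional Yetter--Drinfeld modules.
\end{definition}

The trivial module is a Yetter--Drinfeld module, and $\cf(V\otimes Y)=\cf(V)\cf(Y)$. Therefore $\Hyd$ is a subalgebra of $H$. By \eqref{eq:yd}, for every module $M$ the \emph{braiding}
\[
 c_M:V\otimes M\longrightarrow M\otimes V,\qquad v\otimes m\longmapsto v_{(-1)}m\otimes v_{(0)}
\]
is $H$-linear and natural in $M$. Its inverse is $m\otimes v\mapsto v_{(0)}\otimes S^{-1}(v_{(-1)})m$.

Recall that a Hopf algebra is \emph{coquasitriangular} if it has a convolution invertible bilinear form $r$ with
\begin{gather*}
 r(a_{(1)},b_{(1)})a_{(2)}b_{(2)}=b_{(1)}a_{(1)}r(a_{(2)},b_{(2)}),\\
 r(ab,c)=r(a,c_{(1)})r(b,c_{(2)}),\qquad r(a,bc)=r(a_{(1)},c)r(a_{(2)},b).
\end{gather*}
This is equivalent to its category of comodules being braided. The antipode of such a Hopf algebra is always bijective \cite{Do93}.

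\begin{lemma}\label{lem:examples}
The following statements hold.
\begin{enumerate}
\item If $H$ is coquasitriangular, then $\Hyd=H$.
\item In general, $\Hyd$ contains every element that generates a finite-dimensional submodule for the adjoint action $h\triangleright x=h_{(1)}xS(h_{(2)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $C$ be a finite-dimensional subcoalgebra, regarded as a left comodule. Put $h\cdot v=r(v_{(-1)},h)v_{(0)}$. The third axiom makes this an action, and the first gives \eqref{eq:yd}. We have $\cf(C)=C$, and $H$ is the union of its finite-dimensional subcoalgebras.

(ii). With the adjoint action and the coaction $\Delta$, the algebra $H$ is a Yetter--Drinfeld module. In any Yetter--Drinfeld module, \eqref{eq:yd} gives
\[
 v_{(-1)}\otimes hv_{(0)}=S(h_{(1)})(h_{(2)}v)_{(-1)}h_{(3)}\otimes(h_{(2)}v)_{(0)}.
\]
Hence the subcomodule generated by a submodule is again a submodule. An element as in (ii) thus lies in a finite-dimensional Yetter--Drinfeld submodule $V\subseteq H$. The counit identity gives $V\subseteq\cf(V)$.
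\end{proof}

\section{Rotation of tensor factors in cohomology}

Although $M\otimes V$ and $V\otimes M$ need not be isomorphic modules, their cohomology agrees up to a twist by the square of the antipode. We need this for modules of arbitrary dimension, so we cannot use dual modules. Instead we use the reduction of Hochschild cohomology to adjoint actions, as in \cite{BZ08}, once for $H$ and once for $H^{\cop}$.

For a module $V$, let $V'$ be the same vector space with $h$ acting as $S^{-2}(h)$. A module map $V\to Y$ is also a module map $V'\to Y'$.

\begin{lemma}\label{lem:rotation}
For all modules $M$ and $V$ there are linear isomorphisms
\[
 \rho^i_{M,V}:\HH^i(M\otimes V)\longrightarrow\HH^i(V'\otimes M)\qquad(i\geq0).
\]
They are natural in $M$ and in $V$, and they commute with the connecting maps of short exact sequences in $M$.
\end{lemma}

\begin{proof}
Identify bimodules with left modules over $H^e=H\otimes H^{\op}$. Consider the algebra maps $\lambda,\mu:H\to H^e$ given by
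\[
 \lambda(h)=h_{(1)}\otimes S(h_{(2)}),\qquad\mu(h)=h_{(2)}\otimes S^{-1}(h_{(1)}).
\]
The map $a\otimes h\mapsto(1\otimes a)\lambda(h)=h_{(1)}\otimes S(h_{(2)})a$ is a bijection $H\otimes H\to H^e$, with inverse $x\otimes y\mapsto x_{(2)}y\otimes x_{(1)}$. Thus $H^e$ is a free right $H$-module through $\lambda$. Consequently the restriction functor $X\mapsto X_\lambda$ is exact and preserves injectives. Moreover,
\[
 \HH^0(X_\lambda)=Z(X):=\{x\in X:hx=xh\text{ for all }h\in H\}.
\]
Indeed, if $x$ is invariant then $hx=h_{(1)}xS(h_{(2)})h_{(3)}=xh$, and the converse is clear. So the functors $X\mapsto\HH^i(X_\lambda)$ are the right derived functors of $Z$.

The map $\mu$ is the map $\lambda$ for $H^{\cop}$. Therefore the functors $X\mapsto\HH^i(X_\mu)$ are also the right derived functors of $Z$. This gives an isomorphism of $\delta$-functors $\HH^i(X_\lambda)\cong\HH^i(X_\mu)$.

Now take $X=\underline M\otimes\underline V$ with $a(m\otimes v)b=am\otimes S^{-1}(b)v$. Then $X_\lambda=M\otimes V$. On $X_\mu$ the action is
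\[
 h(m\otimes v)=h_{(2)}m\otimes S^{-2}(h_{(1)})v,
\]
so exchanging the factors identifies $X_\mu$ with $V'\otimes M$. The bimodule $X$ is exact and functorial in both $M$ and $V$, which proves the lemma.
\end{proof}

The next lemma says that on cohomology a braiding is a rotation, up to a map that does not depend on $M$.

\begin{lemma}\label{lem:braiding}
Let $V$ be a finite-dimensional Yetter--Drinfeld module. There is a module map $u:V\to V'$ such that
\[
 \rho^i_{M,V}\circ\HH^i(c_M)=\HH^i(u\otimes\id_M)
\]
for every module $M$ and every $i\geq0$.
\end{lemma}

\begin{proof}
For $i=0$, the left-hand side is a natural transformation $\HH^0(V\otimes-)\to\HH^0(V'\otimes-)$. By Lemma \ref{lem:tensor} (iv), these functors are represented by $V^*$ and $(V')^*$. By Yoneda's lemma, the transformation comes from a module map $(V')^*\to V^*$. Its transpose $u:V\to V'$ commutes with the action of $S(H)=H$. The required equality holds for this $u$ when $i=0$.

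Both sides are morphisms of $\delta$-functors $\HH^*(V\otimes-)\to\HH^*(V'\otimes-)$. The source vanishes in positive degrees on injective modules, by Lemma \ref{lem:tensor} (iv), so it is a universal $\delta$-functor. Hence two morphisms that agree in degree zero agree in all degrees.
\end{proof}

\section{Yetter--Drinfeld coefficients and local finiteness}

We apply the preceding lemmas to $M=H$. The result generalizes the familiar fact that the centre of a group $G$ acts trivially on $H^*(G,kG)$.

\begin{theorem}\label{thm:local}
Let $H$ be of type $\FP$. Then $e\Hyd$ is finite-dimensional for every $i\geq0$ and every $e\in E^i$.
\end{theorem}

\begin{proof}
Fix $i$. Since $k$ has a resolution by finitely generated free modules, for every vector space $Y$ we have natural identifications
\[
 \HH^i(H\otimes Y)=E^i\otimes Y,\qquad\HH^i(Y\otimes H)=Y\otimes E^i,
\]
where $H$ acts only on the factor $H$. For an arbitrary module $V$, define
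\[
 \sigma_V:=\HH^i(\alpha_V)^{-1}\circ(\rho^i_{H,V})^{-1}\circ\HH^i(\beta_{V'})
 :\ \underline V\otimes E^i\longrightarrow E^i\otimes\underline V.
\]
By Lemmas \ref{lem:tensor} (i) and \ref{lem:rotation}, $\sigma_V$ is natural with respect to module maps.

Fix $e\in E^i$. Take for $V$ the regular module, and write
\[
 \sigma_H(1\otimes e)=\sum_{j=1}^n e_j\otimes h_j\in E^i\otimes H.
\]
Let $F$ be the span of $e_1,\ldots,e_n$. For any module $V$ and any $v\in V$, naturality with respect to the map $H\to V$, $h\mapsto hv$, gives
\begin{equation}\label{eq:uniform}
 \sigma_V(v\otimes e)=\sum_j e_j\otimes h_jv\in F\otimes V.
\end{equation}

Now let $V$ be a finite-dimensional Yetter--Drinfeld module, and consider the isomorphism of free modules
\[
 \gamma:=\alpha_V^{-1}\circ c_H\circ\beta_V:\ \underline V\otimes H\longrightarrow H\otimes\underline V.
\]
We compute $\HH^i(\gamma)$ in two ways. First, \eqref{eq:yd} gives
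\[
 c_H\beta_V(v\otimes h)=(h_{(1)}v)_{(-1)}h_{(2)}\otimes(h_{(1)}v)_{(0)}=h_{(1)}v_{(-1)}\otimes h_{(2)}v_{(0)}.
\]
Define a linear map $w:V\to V$ by $w(v)=S(v_{(-1)})v_{(0)}$. Then
\[
 \gamma(v\otimes h)=h_{(1)}v_{(-2)}\otimes S(v_{(-1)})S(h_{(2)})h_{(3)}v_{(0)}=hv_{(-1)}\otimes w(v_{(0)}).
\]
Applying $k\otimes_H-$ to the isomorphism $\gamma$ yields $w$, so $w$ is bijective. The formula shows that $\gamma$ is right multiplication by a matrix over $H$. Therefore
\begin{equation}\label{eq:first}
 \HH^i(\gamma)(v\otimes e)=ev_{(-1)}\otimes w(v_{(0)}).
\end{equation}

Second, let $u:V\to V'$ be the map of Lemma \ref{lem:braiding}. Naturality of $\beta$ gives $(u\otimes\id)\beta_V=\beta_{V'}(u\otimes\id)$. Hence
\begin{equation}\label{eq:second}
 \HH^i(\gamma)=\HH^i(\alpha_V)^{-1}(\rho^i_{H,V})^{-1}\HH^i(u\otimes\id)\HH^i(\beta_V)=\sigma_V\circ(u\otimes\id).
\end{equation}

Combining \eqref{eq:uniform}, \eqref{eq:first} and \eqref{eq:second}, and cancelling the bijection $w$, we obtain
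\[
 ev_{(-1)}\otimes v_{(0)}\in F\otimes V\qquad\text{for all }v\in V.
\]
This says that $e\cf(V)\subseteq F$. The space $F$ does not depend on $V$, so $e\Hyd\subseteq F$.
\end{proof}

\begin{remark}
The type $\FP$ hypothesis is used to identify $\HH^i(H\otimes\underline H)$ with $E^i\otimes H$, which makes $\sigma_H(1\otimes e)$ a finite sum. Finite-dimensionality of $V$ is used only in Lemma \ref{lem:braiding}. It cannot be dropped. Every element of $H$ is a coefficient of the adjoint Yetter--Drinfeld module, but $E^1$ is not locally finite for the group algebra of a nonabelian free group of finite rank.
\end{remark}

\begin{corollary}\label{cor:finite}
Let $H$ be of type $\FP$ and finitely generated as a right $\Hyd$-module. Then each $E^i$ is a locally finite right $H$-module. If $H$ is noetherian, then each $E^i$ is finite-dimensional.
\end{corollary}

\begin{proof}
Write $H=\sum_{j=1}^m g_j\Hyd$. For $e\in E^i$, the space $eH=\sum_j(eg_j)\Hyd$ is finite-dimensional by Theorem \ref{thm:local}. If $H$ is noetherian, then $E^i$ is finitely generated, being a subquotient of a finitely generated free right module.
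\end{proof}

\section{The first nonzero cohomology group}

We now show that a single finite-dimensional submodule of the first nonzero $E^i$ forces duality. For groups of finite cohomological dimension this is due to Farrell \cite{Fa75}. The use of an embedding into a module of finite projective dimension comes from \cite{BDT09}. Related Hopf-algebraic results are in \cite[Lemma 3.2]{BZ08} and \cite{RZ26}.

In this section $H$ is of type $\FP$. Fix a resolution $P_\bullet\to k$ by finitely generated free modules. Put $P_n^\vee=\Hom_H(P_n,H)$ and $P_{-1}^\vee=0$, and define right modules
\[
 C_n:=\coker(P_{n-1}^\vee\to P_n^\vee)\qquad(n\geq0).
\]
Then $E^n\subseteq C_n$.

\begin{lemma}\label{lem:truncation}
Suppose that $E^i=0$ for all $i<n$. Then $\pd C_n\leq n$. If $n\geq1$, then $\Ext^n_{H^{\op}}(C_n,H)\cong k$.
\end{lemma}

\begin{proof}
The hypothesis says that $0\to P_0^\vee\to\cdots\to P_n^\vee\to C_n\to0$ is exact. Dualizing this free resolution gives $\Ext^n_{H^{\op}}(C_n,H)=\coker(P_1\to P_0)$ when $n\geq1$.
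\end{proof}

\begin{proposition}\label{prop:farrell}
Suppose that $E^i=0$ for $i<d$ and that $E^d$ contains a nonzero finite-dimensional submodule $W$. Then $H$ is AS-Gorenstein of dimension $d$.
\end{proposition}

\begin{proof}
We use the right-hand version of Lemma \ref{lem:tensor}. The inclusion $W\subseteq C_d$ induces a surjection of right modules
\[
 \Hom_k(C_d,H)\longrightarrow\Hom_k(W,H).
\]
The target is a nonzero free module, so the surjection splits and $H$ is a direct summand of the source. By Lemma \ref{lem:truncation} and Lemma \ref{lem:tensor} (ii), the source has injective dimension at most $d$. Thus $\injdim H\leq d$ on the right, and hence on the left. It follows that $E^i=0$ for $i>d$. Since $E^d\neq0$, we have $\injdim H=d$.

Because $\Ext^{d+1}_{H^{\op}}(C_d/W,H)=0$, the restriction map
\begin{equation}\label{eq:restriction}
 \Ext^d_{H^{\op}}(C_d,H)\longrightarrow\Ext^d_{H^{\op}}(W,H)
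\end{equation}
is surjective. We claim that its target has dimension at most one. If $d\geq1$, its source is one-dimensional by Lemma \ref{lem:truncation}. If $d=0$, its source is $P_0$. In that case $W\subseteq\ker(P_0^\vee\to P_1^\vee)$, so \eqref{eq:restriction} vanishes on the image of $P_1$ and factors through $k$. This proves the claim.

By Lemma \ref{lem:tensor} (iii) and \eqref{eq:sides}, the target of \eqref{eq:restriction} is isomorphic to $E^d\otimes W^*$. Both factors are nonzero. Hence $\dim E^d=1$.
\end{proof}

\section{The Gorenstein conclusion}

It remains to put the last two sections together. Let $\operatorname{fin.dim}H$ be the supremum of the projective dimensions of the modules that have a finite resolution by finitely generated projective modules. It is the same on both sides, and for noetherian $H$ it is the small finitistic dimension.

\begin{theorem}\label{thm:main}
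Let $H$ be a Hopf algebra of type $\FP$ over an arbitrary field, with bijective antipode. Suppose that $H$ is finitely generated as a right $\Hyd$-module; this holds if $H$ is coquasitriangular. The following conditions are equivalent.
\begin{enumerate}
\item $\Ext^i_H(k,H)\neq0$ for some $i$.
\item $H$ is AS-Gorenstein.
\item $\injdim H<\infty$.
\item $\operatorname{fin.dim}H<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertion about coquasitriangular Hopf algebras is Lemma \ref{lem:examples} (i).

Assume (i), and let $d$ be least with $E^d\neq0$. By Corollary \ref{cor:finite}, $E^d$ contains a nonzero finite-dimensional submodule. Proposition \ref{prop:farrell} gives (ii). Clearly (ii) implies (iii).

Let $M\neq0$ have a finite resolution by finitely generated projective modules, and put $m=\pd M$. Then $\Ext^m_H(M,H)\neq0$, so $m\leq\injdim H$. Thus (iii) implies (iv).

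Finally, suppose that (i) fails. By Lemma \ref{lem:truncation}, the module $C_n$ has a finite resolution by finitely generated free modules and has projective dimension exactly $n$, for every $n\geq1$. So (iv) fails.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $H$ be a smooth coquasitriangular Hopf algebra, and put $d=\pd k$. Then $H$ is AS-regular of dimension $d$. For every module $M$ and every $i$ there is a natural isomorphism
\[
 \Ext^i_H(k,M)\cong\Tor^H_{d-i}(E^d,M),\qquad\dim E^d=1.
\]
\end{corollary}

\begin{proof}
Choose a resolution $P_\bullet\to k$ of length $d$ by finitely generated projective modules. For every module $M$, the complex $P_\bullet\otimes M$ is a projective resolution of $M$, so $H$ has global dimension $d$. Also $E^d\neq0$, since $d=\pd k$. By Theorem \ref{thm:main}, $H$ is AS-Gorenstein of dimension $d$. Hence $P_\bullet^\vee$ is a projective resolution of $E^d$, indexed in reverse. The isomorphism follows from $\Hom_H(P_\bullet,M)\cong P_\bullet^\vee\otimes_HM$.
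\end{proof}

\begin{corollary}\label{cor:noetherian}
Let $H$ be a coquasitriangular Hopf algebra that is noetherian on one side. More generally, let $H$ be noetherian on one side and finitely generated as a right $\Hyd$-module.
\begin{enumerate}
\item Either $\Ext^i_H(k,H)=0$ for every $i$, or $H$ is AS-Gorenstein.
\item If $H$ has finite injective dimension or finite finitistic dimension on one side, then it is AS-Gorenstein.
\item If $H$ has finite global dimension, then it is AS-regular.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:sciandra}, the antipode is bijective and $H$ is noetherian on both sides. In particular, $H$ is of type $\FP$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:examples} (ii), we have $\Hyd=H$ for the enveloping algebra of a finite-dimensional Lie algebra. The same lemma shows that $\Hyd$ contains the centre of $H$. So Theorem \ref{thm:main} gives one proof of Poincar\'e duality for these enveloping algebras, for smooth Hopf algebras that are finite over their centres, and for smooth quantum groups with braided comodule categories. For the examples of \cite{CHT09,Bi13}, the duality now follows from the existence of a finite resolution, with no computation of its dual.
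\end{remark}

\section{Enveloping algebras in positive characteristic}

In Section 5, finite-dimensionality of cohomology led to the AS-Gorenstein property. Here we use the reverse implication, together with Zassenhaus's idea of building central elements from $p$th powers. The first lemma is the analogue of the familiar $\chi$-condition for graded Gorenstein algebras.

\begin{lemma}\label{lem:chi}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra. Then $\HH^i(M)$ is finite-dimensional for every finitely generated module $M$ and every $i$.
\end{lemma}

\begin{proof}
The claim holds for finitely generated free modules. It also holds for $i=0$, because $\HH^0(M)$ is a submodule of the noetherian module $M$ with trivial action.

Let $\mathcal G$ be the class of finitely generated modules $G$ with $\Ext^j_H(G,H)=0$ for all $j>0$. Over a noetherian ring of finite injective dimension on both sides, every $G\in\mathcal G$ fits in an exact sequence $0\to G\to F\to G_1\to0$ with $F$ finitely generated free and $G_1\in\mathcal G$; see \cite[Chapter 4]{Bu21}. The exact sequences
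\[
 \HH^{i-1}(G_1)\longrightarrow\HH^i(G)\longrightarrow\HH^i(F)
\]
prove the claim for all modules in $\mathcal G$, by induction on $i$.

If $0\to N\to F\to M\to0$ is exact with $F$ finitely generated free, then $\HH^i(F)\to\HH^i(M)\to\HH^{i+1}(N)$ is exact. So the claim for $N$ implies the claim for $M$. The $d$th syzygy of any finitely generated module lies in $\mathcal G$, where $d=\injdim H$. This completes the proof.
\end{proof}

\begin{theorem}\label{thm:lie}
Let $L$ be a Lie algebra over a field of characteristic $p>0$, and suppose that $U(L)$ is noetherian. Then $U(L)$ is AS-Gorenstein if and only if $L$ is finite-dimensional.
\end{theorem}

\begin{proof}
Put $H=U(L)$. If $L$ is finite-dimensional, then $H$ is AS-regular; this is classical.

Conversely, suppose that $H$ is AS-Gorenstein. For every Lie subalgebra $L_1\subseteq L$, the Poincar\'e--Birkhoff--Witt theorem gives $HL_1\cap L=L_1$. So $L$ has the ascending chain condition on subalgebras, and it is finitely generated as a Lie algebra. Its generators also generate the adjoint module $L$. By Lemma \ref{lem:chi}, $\HH^1(L)$ is finite-dimensional.

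Let $(x_a)_{a\in A}$ be a basis of $L$, and put
\[
 T:=L\oplus\bigoplus_{a\in A}kx_a^p\subseteq H.
\]
For $y\in L$ we have $[x_a^p,y]=(\ad x_a)^p(y)\in L$. Thus $T$ is a submodule for the adjoint action, and $T/L$ is a trivial module. The long exact sequence contains
\[
 \HH^0(T)\longrightarrow T/L\longrightarrow\HH^1(L).
\]
The space $\HH^0(T)$ consists of central elements of $H$, and its image in $T/L$ has finite codimension.

Suppose that $A$ is infinite. Then there are central elements $z_1,z_2,\ldots\in T$ whose images in $T/L$ are linearly independent. Their leading terms $\zeta_1,\zeta_2,\ldots$ in $\operatorname{gr}H=k[x_a:a\in A]$ are linearly independent linear forms in the elements $x_a^p$. Extending them to a basis of all such forms, we see that $k[x_a^p:a\in A]$ is a polynomial ring over the polynomial ring $k[\zeta_1,\zeta_2,\ldots]$. Moreover, $\operatorname{gr}H$ is free over $k[x_a^p:a\in A]$ with a basis of monomials. Hence $\operatorname{gr}H$ is free over $k[\zeta_1,\zeta_2,\ldots]$ with a homogeneous basis containing $1$.

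Lifting this basis shows that $Z=k[z_1,z_2,\ldots]$ is a polynomial ring and that $H$ is a free $Z$-module with a basis containing $1$. Therefore
\[
 (Hz_1+\cdots+Hz_n)\cap Z=Zz_1+\cdots+Zz_n
\]
for every $n$. These ideals form a strictly increasing chain, contrary to the noetherian hypothesis. So $A$ is finite.
\end{proof}

\begin{corollary}
Over a field of positive characteristic, every noetherian enveloping algebra is AS-Gorenstein if and only if every Lie algebra with noetherian enveloping algebra is finite-dimensional. In particular, a positive answer to the Brown--Goodearl question over such a field implies the Sierra--Walton conjecture over that field.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:lie} to each Lie algebra with noetherian enveloping algebra.
\end{proof}

\end{document}
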